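# Exchanging distant spins: a short proof of the equilibrium theorem for gauge-invariant spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akiho, Hiai and Petz proved that, on the gauge-invariant part of a quantum spin chain, the KMS condition with a chemical potential, two Gibbs conditions and the variational principle are equivalent, and that they characterize the faithful extremal KMS states. We give a direct proof under the same hypotheses. The chemical potential theory of Araki, Haag, Kastler and Takesaki is replaced by exchanging a block of spins with a distant translate. All uniqueness statements for equilibrium states come from one relative entropy bound. The argument also classifies the non-faithful extremal KMS states, answering a question of Akiho, Hiai and Petz.

## 1. The theorem

Let $\mathcal F=\bigotimes_{\mathbb Z}M_d(\mathbb C)$, with shift $\theta$. Let $\sigma$ be a continuous unitary representation of a compact group $G$ on $\mathbb C^d$. Put
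$$\gamma_g=\bigotimes_{\mathbb Z}\operatorname{Ad}\sigma_g,\qquad \mathcal A=\mathcal F^\gamma,\qquad \mathcal A_Y=\mathcal A\cap\mathcal F_Y\quad(Y\subset\mathbb Z).$$
The letters $\Lambda,\Delta,X$ denote finite sets, and $I,J$ denote finite intervals. We write $\psi_\Lambda=\psi|_{\mathcal A_\Lambda}$, and abbreviate the subscript $[1,n]$ to $n$. The average $E=\int_G\gamma_g\,dg$ shows that local elements are dense in each $\mathcal A_Y$.

Fix an interaction $\Phi(X)=\Phi(X)^*\in\mathcal A_X$ with $\Phi(\emptyset)=0$ and $\theta\Phi(X)=\Phi(X+1)$. Put
$$H_\Lambda=\sum_{X\subset\Lambda}\Phi(X),\qquad U_\Lambda=\sum_{X\cap\Lambda\neq\emptyset}\Phi(X),\qquad W_\Lambda=U_\Lambda-H_\Lambda .$$
As in [AHP], we assume
$$\sum_{X\ni0}\|\Phi(X)\|<\infty,\qquad w:=\sup_I\|W_I\|<\infty .$$
The dynamics $\alpha_t=\lim_{I\uparrow\mathbb Z}\operatorname{Ad}e^{itH_I}$ exists on $\mathcal F$ ([Ki1], [BR, 6.2.6]) and commutes with $\theta$ and $\gamma$. For $x\in\mathcal F_\Lambda$ we have $[H_I,x]\to[U_\Lambda,x]$. Hence the generator $\delta$ of $\alpha$ satisfies
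$$\delta(x)=i[U_\Lambda,x],\qquad x\in\mathcal F_\Lambda. \tag{1}$$
It also follows that $[W_I,x]\to0$ as $I\uparrow\mathbb Z$, first for local $x$ and then, since $w<\infty$, for all $x\in\mathcal F$.

The inverse temperature is $1$. Unless otherwise specified, *KMS state* means $\alpha$-KMS state of $\mathcal A$, *trace* means tracial state of $\mathcal A$, and *invariant* means $\theta$-invariant.

**Chemical potentials.** Call a density matrix $\rho\in M_d$ *admissible* if $\rho^{\otimes n}$ commutes with $\mathcal A_n$ for all $n$. The product state $\rho^{\otimes\mathbb Z}$ then restricts to a trace $\phi_\rho$.

Let $\xi$ be a continuous one-parameter subgroup of $G$. Write $\operatorname{Ad}\sigma_{\xi_t}=\operatorname{Ad}e^{ith}$ with $h=h^*$. Then $\rho_\xi=e^{-h}/\operatorname{Tr}e^{-h}$ is admissible. Its trace, denoted $\phi_\xi$, is the restriction of the unique $\gamma_\xi$-KMS state of $\mathcal F$. Two subgroups $\xi,\xi'$ are *equivalent* if $\rho_\xi$ and $\rho_{\xi'}$ are conjugate under $\sigma(G)$. A KMS state has *chemical potential* $\xi$ if it extends to a KMS state of $(\mathcal F,\alpha_t\gamma_{\xi_t})$.

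**Gibbs conditions.** Let $S$ denote relative entropy. For a state $\omega$ and $P=P^*$, the *perturbed state* $\omega^P$ is the minimizer of $\psi\mapsto S(\psi,\omega)+\psi(P)$. For a trace $\phi$ put
$$\phi^G_\Lambda(a)=\phi(e^{-H_\Lambda}a)/\phi(e^{-H_\Lambda}),\qquad a\in\mathcal A_\Lambda .$$
A state $\omega$ is *weak Gibbs for* $\phi$ if $\omega^{-W_\Lambda}$ restricts to $\phi^G_\Lambda$ for every $\Lambda$. This determines $\phi$, since $\phi^G_\Lambda$ determines $\phi_\Lambda$.

A state $\omega$ is *strong Gibbs for* $\phi$ if its GNS vector is separating for $M=\pi_\omega(\mathcal A)''$ and the following hold for every $\Lambda$:

- There is a conditional expectation of $M$ onto $N_\Lambda=\pi_\omega(\mathcal A_\Lambda)\vee\pi_\omega(\mathcal A_{\Lambda^c})''$ that preserves the normal extension of $\omega^{-W_\Lambda}$.
- $\omega^{-W_\Lambda}(ab)=\phi^G_\Lambda(a)\,\omega^{-W_\Lambda}(b)$ for $a\in\mathcal A_\Lambda$ and $b\in\mathcal A_{\Lambda^c}$.

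**Variational principle.** Put $A_\Phi=\sum_{X\ni0}\Phi(X)/|X|$. An invariant state $\omega$ satisfies the *variational principle for* $\phi=\phi_\xi$ if
$$\lim_n\tfrac1n\log\phi(e^{-H_n})=-\lim_n\tfrac1nS(\omega_n,\phi_n)-\omega(A_\Phi). \tag{2}$$

We prove the main result of [AHP], which has two parts.

**Theorem A** ([AHP, Theorem 1.5]). *For every $\xi$, the following conditions on a state $\omega$ of $\mathcal A$ are equivalent, and exactly one state $\omega_\xi$ satisfies them.*

- (i) *$\omega$ is a KMS state with chemical potential $\xi$.*
- (ii) *$\omega$ is strong Gibbs for $\phi_\xi$.*
- (iii) *$\omega$ is invariant and weak Gibbs for $\phi_\xi$.*
- (iv) *$\omega$ is invariant and satisfies the variational principle for $\phi_\xi$.*

**Theorem B** ([AHP, Theorem 1.6 and Proposition 1.3]). *The faithful extremal KMS states are exactly the $\omega_\xi$. The faithful extremal traces are exactly the $\phi_\xi$, and $\phi_\xi=\phi_{\xi'}$ if and only if $\xi$ and $\xi'$ are equivalent.*

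*Thus being a faithful extremal KMS state is equivalent to (i) for some $\xi$, and to each of (ii)–(iv) for some faithful extremal trace.*

## 2. Previous work and what is new

For trivial $G$, the equivalences are classical [LR, AI, Ar1], and uniqueness is due to Araki and Kishimoto [Ar2, Ki2]. Hiai and Petz [HP] studied AF systems. Their argument contained an error, and Akiho, Hiai and Petz [AHP] recovered its conclusions in the present setting. Theirs is the only proof of Theorems A and B that I know. It rests on several substantial theorems, none of which is used here.

| Input to the proof in [AHP] | Replacement |
|---|---|
| Chemical potential theory [AHKT], and the classification of traces in [HP] | Lemma 1, Propositions 2 and 6 |
| Absence of symmetry breaking [FVV], and comparison of extremal decompositions [TW] | Corollary 4 |
| Uniqueness of the KMS state of $\mathcal F$ [Ar2, Ki2] | Lemma 3 |
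| Equivalence of KMS and variational principle on $\mathcal F$, the pressure formula of [HP], and differentiability of the pressure | Lemma 5 |

The main new step is Proposition 2. It obtains the trace $\phi$ and the strong Gibbs condition directly from an extremal KMS state, without extending that state to $\mathcal F$. The second simplification is that (iii) and (iv) both bound $S(\omega_I,\phi^G_I)$, and this bound determines $\omega$. The method relies on the tensor product structure, so it does not replace [AHKT] in that paper's generality. Section 9 uses it to answer Question 5.1(2) of [AHP].

Several ideas are borrowed. Exchanging spins with distant ones is familiar from exchangeability and from classical canonical Gibbs measures [HS, Ge]. The first half of Proposition 6 is the Hewitt–Savage–Størmer argument [HS, St]; the description of extremal traces by product states goes back to Price [Pr]. Deducing uniqueness from bounded relative entropy follows Araki [Ar2], and Lemma 5 is in the spirit of Bowen [Bo]. Lemmas 7 and 8 are standard arguments (compare [AI, HP]), proved here for completeness.

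## 3. General tools

Besides the existence of $\alpha$, we use the following general facts. None concerns gauge symmetry or lattice systems.

**(T1) KMS states** [BR, §5.3.1–5.3.2]. The KMS states of a unital C\*-dynamical system form a weak\* compact convex set. Their GNS vectors are separating for the generated von Neumann algebra, so on a simple algebra they are faithful. Extremal KMS states are factor states. Distinct extremal KMS states are disjoint, hence at norm distance $2$. If dynamics converge strongly, limit points of their KMS states are KMS for the limit.

**(T2) Modular theory** [BR, 5.3.10], [Ta]. A faithful normal state $\mu$ of a von Neumann algebra is KMS for exactly one dynamics, which we call its *modular dynamics*. For the normal extension of a KMS state, it extends the given dynamics. A von Neumann subalgebra is invariant under it if and only if it is the range of a $\mu$-preserving conditional expectation.

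**(T3) Relative entropy** [OP]. In finite dimensions, $S$ is jointly lower semicontinuous, is monotone, and is superadditive when its second argument is a product state. Monotonicity under the measurement $\{a,1-a\}$ gives
$$\psi(a)\log\frac1{\chi(a)}\le S(\psi,\chi)+\log2,\qquad 0\le a\le1. \tag{3}$$

**(T4) Bounded perturbations** [Ar3, Do], [OP, Ch. 12], [BR, §5.4.1]. For all states,
$$S(\psi,\omega^P)=S(\psi,\omega)+\psi(P)-c,$$
where $c\in[-\|P\|,\|P\|]$ is the minimum defining $\omega^P$. Consequently $(\omega^P)^Q=\omega^{P+Q}$, and
$$S(\omega,\omega^P)\le2\|P\|,\qquad S(\omega^P,\omega)\le2\|P\|,\qquad\|\omega^P-\omega^Q\|^2\le4\|P-Q\|. \tag{4}$$
The last bound uses Pinsker's inequality.

If $\omega$ is KMS for a dynamics $\tau$, then $\omega^P$ is KMS for the dynamics $\tau^P$ obtained by adding $i[P,\cdot]$ to the generator. Likewise, if the GNS vector of $\omega$ is separating, then $\omega^P$ has a faithful normal extension, whose modular dynamics is obtained from that of $\omega$ in the same way.

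If $\omega$ is $\tau$-KMS and $P$ is $\tau$-entire, then
$$\omega^P(x)=\frac{\omega(\Gamma_P^*x\Gamma_P)}{\omega(\Gamma_P^*\Gamma_P)}. \tag{5}$$
Here $\Gamma_P=\Gamma_P(\frac12)$ is the invertible element defined by $\Gamma_P'(s)=-\Gamma_P(s)\tau_{is}(P)$ and $\Gamma_P(0)=1$. Entire elements are dense.

**(T5) Lifting** [Gl]. Continuous one-parameter subgroups lift along continuous surjective homomorphisms of compact groups. For Lie groups this is just surjectivity of the differential.

We also need two elementary observations.

*Permutations.* The unitaries that permute the sites of $\Lambda$ belong to $\mathcal A_\Lambda$. On any local element, $\theta$ agrees with a finite permutation. Hence every trace is invariant.

*Clustering.* Since $\|[x,\theta^ny]\|\to0$, every weak limit point of $\pi(\theta^ny)$ in a factor representation is a scalar. So a factor state of $\mathcal A$ or of $\mathcal F$ satisfies
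$$\omega(x\,\theta^ny)-\omega(x)\,\omega(\theta^ny)\to0\qquad(n\to\infty). \tag{6}$$
We call an invariant state satisfying (6) *mixing*.

## 4. The exchange argument

Distant perturbations of an extremal KMS state act independently.

**Lemma 1.** *Let $\omega$ be an extremal KMS state, and let $x,y,P,Q\in\mathcal A$ with $P,Q$ self-adjoint. As $n\to\infty$,*
$$\omega^{P+\theta^nQ}(x\,\theta^ny)=\omega^P(x)\,\omega^{\theta^nQ}(\theta^ny)+o(1).$$

*Proof.* The last bound in (4) is uniform in $n$, so we may assume that $P$ and $Q$ are entire. The function $Z_n(s)=\Gamma_P(s)\,\theta^n\Gamma_Q(s)$ satisfies
$$Z_n'(s)=-Z_n(s)\,\alpha_{is}(P+\theta^nQ)-\Gamma_P(s)\,[\alpha_{is}(P),\theta^n\Gamma_Q(s)].$$
The last term tends to $0$ uniformly on $[0,\frac12]$. By Gronwall's inequality, $\Gamma_{P+\theta^nQ}=\Gamma_P\,\theta^n\Gamma_Q+o(1)$ in norm. Asymptotic commutativity and (6) now give
$$\omega\big(\Gamma_{P+\theta^nQ}^*\,x\,\theta^n(y)\,\Gamma_{P+\theta^nQ}\big)=\omega(\Gamma_P^*x\Gamma_P)\;\omega\big(\theta^n(\Gamma_Q^*y\Gamma_Q)\big)+o(1).$$
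Divide by the same expression with $x=y=1$, which is bounded away from $0$ because $\Gamma_P$ and $\Gamma_Q$ are invertible. Then use (5) and $\theta^n\Gamma_Q=\Gamma_{\theta^nQ}$. ∎

**Proposition 2.** *Every extremal KMS state $\omega$ is strong Gibbs for some mixing trace $\phi$.*

*Proof.* Switch off all interaction terms that touch $\Delta$, by setting $\omega^{(\Delta)}=\omega^{-U_\Delta}$. This state is KMS for $\alpha^{-U_\Delta}$, which fixes $\mathcal A_\Delta$ pointwise by (1). Therefore
$$\omega^{(\Delta)}(ux)=\omega^{(\Delta)}(xu),\qquad u\in\mathcal A_\Delta,\ x\in\mathcal A. \tag{7}$$

Let $\Lambda\subset\Delta$ and $a\in\mathcal A_\Lambda$, and let $b\in\mathcal A_{\Lambda^c}$ be local. Put $\Delta_n=\Delta\cup(\Lambda+n)$. For large $n$, the unitary that exchanges $\Lambda$ with $\Lambda+n$ lies in $\mathcal A_{\Delta_n}$ and conjugates $ab$ to $b\,\theta^na$. So (7) gives
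$$\omega^{(\Delta_n)}(ab)=\omega^{(\Delta_n)}(b\,\theta^na).$$

The difference $U_\Delta+\theta^nU_\Lambda-U_{\Delta_n}$ is the sum of $\Phi(X)$ over the sets $X$ that meet both $\Delta$ and $\Lambda+n$. It tends to $0$, because $\sum_{X\cap\Delta\ne\emptyset}\|\Phi(X)\|<\infty$. By (4) we may therefore apply Lemma 1 to both sides, with $P=-U_\Delta$ and $Q=-U_\Lambda$. This yields
$$\omega^{(\Delta)}(ab)=\omega^{(\Delta)}(b)\;\omega^{(\Lambda+n)}(\theta^na)+o(1). \tag{8}$$

Take $b=1$. Then $\omega^{(\Delta)}(a)=\lim_n\omega^{(\Lambda+n)}(\theta^na)$, which does not depend on $\Delta\supset\Lambda$. Call this number $\phi(a)$. This defines a state $\phi$ of $\mathcal A$, which is a trace by (7). Now (8) reads
$$\omega^{(\Delta)}(ab)=\phi(a)\,\omega^{(\Delta)}(b). \tag{9}$$
For large $\Delta$ this says $\phi(ab)=\phi(a)\phi(b)$. So $\phi$ is mixing.

Next, $\omega^{-W_\Lambda}=(\omega^{(\Lambda)})^{H_\Lambda}$. Since $\alpha^{-U_\Lambda}$ fixes $H_\Lambda$, formula (5) applies with $\Gamma=e^{-H_\Lambda/2}$. Together with (9) for $\Delta=\Lambda$, it gives
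$$\omega^{-W_\Lambda}(ab)=\phi^G_\Lambda(a)\,\omega^{(\Lambda)}(b).$$
Putting $a=1$ identifies the last factor as $\omega^{-W_\Lambda}(b)$. This is the required product formula, and it extends by continuity to all $b\in\mathcal A_{\Lambda^c}$.

Finally, consider $\alpha^{-W_\Lambda}$ as a dynamics of $\mathcal F$. By (1) it acts on $\mathcal F_\Lambda$ as $\operatorname{Ad}e^{itH_\Lambda}$. So it preserves $\mathcal F_\Lambda$ and its relative commutant $\mathcal F_{\Lambda^c}$, as well as $\mathcal A$. Hence the modular dynamics of $\omega^{-W_\Lambda}$ preserves $N_\Lambda$, and (T2) provides the conditional expectation. ∎

## 5. Uniqueness from bounded relative entropy

Given a trace $\phi$, call a state $\psi$ *$\phi$-bounded* if $\sup_IS(\psi_I,\phi^G_I)<\infty$. Write $\psi\ll\omega$ if $\omega(a_k)\to0$ implies $\psi(a_k)\to0$ for every bounded sequence of positive local elements $a_k\in\mathcal A$.

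**Lemma 3.**

(a) *If $\omega$ is weak Gibbs for $\phi$, then $S(\omega_I,\phi_I^G)\le2w$ for all $I$, and $\psi\ll\omega$ for every $\phi$-bounded state $\psi$.*

(b) *If $\psi\ll\omega$ and both are extremal KMS states, then $\psi=\omega$.*

(c) *If $\psi\ll\omega$, where $\psi$ is invariant and $\omega$ is mixing, then $\psi=\omega$.*

*Proof.* (a) By (4) and monotonicity, both $S(\omega_I,\phi^G_I)$ and $S(\phi^G_I,\omega_I)$ are at most $2w$. Let $a_k\in\mathcal A_{I_k}$ satisfy $0\le a_k\le1$ and $\omega(a_k)\to0$. Inequality (3) gives $\phi^G_{I_k}(a_k)\to0$. A second application of (3) gives $\psi(a_k)\to0$.

(b) Otherwise $\|\psi-\omega\|=2$. Then there are local $0\le a_k\le1$ with $\omega(a_k)\to0$ and $\psi(a_k)\to1$, a contradiction.

(c) Let $a=a^*$ be local with $\omega(a)=0$, and put $\bar a_k=\frac1k\sum_{j=1}^k\theta^ja$. Mixing gives $\omega(\bar a_k^2)\to0$. Hence $\psi(a)^2=\psi(\bar a_k)^2\le\psi(\bar a_k^2)\to0$. ∎

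**Corollary 4.** *Every KMS state is invariant. A KMS state is extremal if and only if it is mixing.*

*Proof.* Let $\omega$ be extremal. By Proposition 2 it is weak Gibbs for a trace $\phi$, hence $\phi$-bounded. Since $\phi$ and $\Phi$ are translation invariant, the extremal KMS state $\omega\circ\theta$ is also $\phi$-bounded. Lemma 3(a,b) gives $\omega\circ\theta=\omega$, and $\omega$ is mixing by (6). By the Krein–Milman theorem, all KMS states are invariant.

Conversely, let $\omega$ be a mixing KMS state. A KMS state dominated by a multiple of $\omega$ is invariant, so it equals $\omega$ by Lemma 3(c). Thus $\omega$ is extremal. ∎

**Lemma 5.** *Let $\phi=\phi_\xi$ and let $\omega$ be an invariant state. The limits in (2) exist, and (2) holds if and only if $\omega$ is $\phi$-bounded.*

*Proof.* Put $f(H)=\omega(H)+\log\phi(e^{-H})$ for local self-adjoint $H\in\mathcal A$. Since the density of $\phi_n$ is central in $\mathcal A_n$,
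$$r_n:=S(\omega_n,\phi^G_n)=S(\omega_n,\phi_n)+f(H_n). \tag{10}$$
Adding a scalar to $H$ does not change $f(H)$. Also $f$ is $2$-Lipschitz, because its derivative at each point is a difference of two states.

Let $I,J$ be disjoint adjacent intervals, and put $V=H_{I\cup J}-H_I-H_J$. For $x\in\mathcal F_I$ we have $[U_{I\cup J},x]=[U_I,x]$ and $[H_J,x]=0$, so
$$[V,x]=[W_I-W_{I\cup J},x].$$
Thus conjugation by a unitary of $\mathcal F_I$ moves $V$ by at most $4w$. The same holds for $\mathcal F_J$. Averaging over both unitary groups shows that $V$ lies within $8w$ of a scalar.

On $\mathcal A_I\otimes\mathcal A_J\subset\mathcal A_{I\cup J}$, the state $\phi$ is a product. So $f(H_I+H_J)=f(H_I)+f(H_J)$, and $S(\omega_n,\phi_n)$ is superadditive by (T3). Hence
$$r_{m+n}\ge r_m+r_n-16w .$$
All terms in (10) are $O(n)$, since $\omega_n\le\|\rho_\xi^{-1}\|^n\phi_n$ and $\|H_n\|=O(n)$. By Fekete's lemma, $S(\omega_n,\phi_n)/n$ converges, and
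$$\ell:=\lim_n\frac{r_n}n=\sup_n\frac{r_n-16w}n .$$
Moreover $\omega(H_n)/n\to\omega(A_\Phi)$, because
$$\Big\|H_n-\sum_{j=1}^n\theta^jA_\Phi\Big\|\le\sum_{j=1}^n\ \sum_{X\ni j,\ X\not\subset[1,n]}\|\Phi(X)\|=o(n).$$
By (10), both limits in (2) exist, and (2) says exactly that $\ell=0$. If $\ell=0$, then $r_n\le16w$ for all $n$. If $(r_n)$ is bounded, then $\ell=0$. Finally, $S(\omega_I,\phi_I^G)=r_{|I|}$ by invariance. ∎

## 6. From traces to chemical potentials

Let $q$ be the rank-one projection onto the antisymmetric tensors in $(\mathbb C^d)^{\otimes d}$. It is a linear combination of permutations, so $q\in\mathcal A_d$.

**Proposition 6.** *Every mixing trace $\phi$ equals $\phi_\rho$ for an admissible $\rho$, which is unique up to conjugation by $\sigma(G)$. If $\phi(q)>0$, then $\phi=\phi_\xi$ for some $\xi$.*

*Proof. Existence.* Let $C$ be the set of states $\eta$ of $\mathcal F$ that extend $\phi$ and satisfy
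$$\eta(ax)=\eta(xa),\qquad a\in\mathcal A,\ x\in\mathcal F. \tag{11}$$
This set is compact and convex, and it contains $\phi\circ E$. Let $\eta$ be an extreme point. By (11), $\eta$ is invariant under finite permutations.

Fix a local $y\in\mathcal F$ with $0\le y\le1$. For local $x$, the sequence $\eta(x\,\theta^ny)$ is eventually constant. Its limit defines a positive functional $\eta_y$ satisfying (11), and $\eta=\eta_y+\eta_{1-y}$. The restriction of $\eta_y$ to $\mathcal A$ is tracial, hence invariant, and is dominated by $\phi$. By Lemma 3(c) it is a multiple of $\phi$. So $\eta_y$ and $\eta_{1-y}$ are multiples of elements of $C$, and extremality gives $\eta_y=\eta(y)\eta$.

If $x$ and $y$ have disjoint supports, permutation invariance now gives $\eta(xy)=\eta_y(x)=\eta(x)\eta(y)$. Hence $\eta=\rho^{\otimes\mathbb Z}$ for some $\rho$, and (11) says that $\rho$ is admissible.

*Uniqueness.* By the Weierstrass theorem, a compactly supported measure $m$ on a finite-dimensional real vector space is determined by its moments $\int z^{\otimes n}\,dm(z)$. The invariant probability measure on the orbit of $\rho$ has moments $E(\rho^{\otimes n})$. These are the local densities of $\phi\circ E$. So $\phi$ determines the orbit.

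*The subgroup.* Suppose $\phi(q)>0$. Since $\phi(q)=\operatorname{Tr}(\rho^{\otimes d}q)=\det\rho$, we can define $v_t=\operatorname{Ad}\rho^{-it}$. Regard $v_t$ and the elements of $K=\operatorname{Ad}\sigma(G)$ as real-linear operators on the self-adjoint matrices. Let $m$ be the Haar measure of $K$.

The operator $\int_Kk^{\otimes n}dm(k)$ is a restriction of $E$, so its range lies in $\mathcal A_n$. By admissibility, $v_t^{\otimes n}$ fixes $\mathcal A_n$ pointwise. Therefore
$$\int_K(v_tk)^{\otimes n}\,dm(k)=\int_Kk^{\otimes n}\,dm(k)\qquad\text{for all }n.$$
So $m$ equals its translate by $v_t$. Comparing supports gives $v_tK=K$, that is, $v_t\in K$. Lift $t\mapsto v_t$ to a one-parameter subgroup $\xi$ of $G$ by (T5). Then $\rho=\rho_\xi$. ∎

## 7. Two routine implications

**Lemma 7.** *The dynamics $\hat\alpha_t=\alpha_t\gamma_{\xi_t}$ has a KMS state on $\mathcal F$. If $\hat\omega$ is any such state, then $\omega=\hat\omega|_{\mathcal A}$ is a faithful KMS state and is weak Gibbs for $\phi_\xi$.*

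*Proof.* The element $h_\Lambda=\sum_{j\in\Lambda}\theta^jh$ commutes with $\mathcal A_\Lambda$, so $\hat\alpha_t=\lim_I\operatorname{Ad}e^{it(H_I+h_I)}$. Each of these inner dynamics has a KMS state, namely its Gibbs state. Existence follows from (T1), and so does faithfulness, as $\mathcal F$ is simple.

Since $\hat\alpha=\alpha$ on $\mathcal A$, the state $\omega$ is KMS. For the same reason, (5) gives $\hat\omega^P|_{\mathcal A}=\omega^P$ for entire self-adjoint $P\in\mathcal A$. By (4), this holds for all self-adjoint $P\in\mathcal A$.

By (1), the dynamics $\hat\alpha^{-W_\Lambda}$ acts on the matrix algebra $\mathcal F_\Lambda$ as $\operatorname{Ad}e^{it(H_\Lambda+h_\Lambda)}$. Its KMS state $\hat\omega^{-W_\Lambda}$ therefore has density proportional to $e^{-h_\Lambda}e^{-H_\Lambda}$ there. The restriction of this state to $\mathcal A_\Lambda$ is $(\phi_\xi)^G_\Lambda$. ∎

**Lemma 8.** *If $\omega$ is strong Gibbs for $\phi=\phi_\xi$, then $\omega$ is a KMS state.*

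*Proof.* The states $\phi^G_I$ are faithful, so $\pi_\omega$ is injective, and we omit it. Let $\tau$ be the modular dynamics of $\omega$ on $M$.

The multiplication map $\mathcal A_I\otimes\mathcal A_{I^c}''\to N_I$ pulls $\omega^{-W_I}$ back to a faithful product state with first factor $\phi^G_I$. In particular, this map is an isomorphism. By (T2) and (T4), $\tau^{-W_I}$ restricts on $N_I$ to the modular dynamics of this product state. So it acts on $\mathcal A_I$ as $\alpha^I_t:=\operatorname{Ad}e^{itH_I}$. Thus the generator of $\tau$ equals $i[H_I+W_I,\cdot]$ on $\mathcal A_I$.

For $a\in\mathcal A_I$ and $t\geq0$, differentiating $s\mapsto\tau_{t-s}(\alpha^I_sa)$ gives
$$\|\tau_ta-\alpha^I_ta\|\le\int_0^t\|[W_I,\alpha^I_sa]\|\,ds .$$
Fix $a$ and let $I\uparrow\mathbb Z$. The integrand is bounded by $2w\|a\|$. It tends to $0$, because $\alpha^I_sa\to\alpha_sa$ and $[W_I,\alpha_sa]\to0$. Hence $\tau=\alpha$ on $\mathcal A$, and $\omega$ is KMS. ∎

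## 8. Proof of the main theorem

**Proof of Theorem A.** Choose an extremal $\hat\alpha$-KMS state of $\mathcal F$, and let $\omega_\xi$ be its restriction to $\mathcal A$. It satisfies (i), and by Lemma 7 it is faithful and weak Gibbs for $\phi_\xi$. It inherits (6) from its extension, so by Corollary 4 it is mixing and extremal. By Proposition 2 it is strong Gibbs for some trace, which must be $\phi_\xi$. So $\omega_\xi$ satisfies both (i) and (ii).

Now let $\omega$ be any state.

- If (i) or (ii) holds, then $\omega$ is KMS and weak Gibbs for $\phi_\xi$, by Lemma 7 or Lemma 8 respectively. Corollary 4 gives (iii).
- If (iii) holds, then $\omega$ is $\phi_\xi$-bounded by Lemma 3(a). Lemma 5 gives (iv).
- If (iv) holds, then $\omega$ is $\phi_\xi$-bounded by Lemma 5. So $\omega\ll\omega_\xi$ by Lemma 3(a), and $\omega=\omega_\xi$ by Lemma 3(c).

Thus each of the four conditions is equivalent to $\omega=\omega_\xi$. ∎

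**Proof of Theorem B.** We have just seen that $\omega_\xi$ is faithful and extremal.

Conversely, let $\omega$ be a faithful extremal KMS state. By Corollary 4 and Proposition 2, it is invariant and weak Gibbs for a mixing trace $\phi$. Since $\omega(q)>0$ and $S(\omega_d,\phi^G_d)\le2w$, inequality (3) gives $\phi^G_d(q)>0$, and hence $\phi(q)>0$. By Proposition 6, $\phi=\phi_\xi$ for some $\xi$. By Theorem A, $\omega=\omega_\xi$.

For $\Phi=0$, the KMS states are the traces and $\omega_\xi=\phi_\xi$. So the faithful extremal traces are exactly the $\phi_\xi$. Equivalent subgroups clearly give the same trace, and the converse is the uniqueness statement of Proposition 6. ∎

## 9. A by-product: the non-faithful case

Faithfulness played no role in Proposition 2 or Lemma 3. This gives an affirmative answer to [AHP, Question 5.1(2)].

**Theorem C.** *The map $\omega\mapsto\phi$ of Proposition 2 is a weak\* homeomorphism from the set of all extremal KMS states onto the set of all extremal traces. It sends $\omega_\xi$ to $\phi_\xi$.*

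*Proof.* By Corollary 4 for $\Phi=0$ and by Proposition 6, the extremal traces are the mixing traces, and these are the $\phi_\rho$ with $\rho$ admissible. In particular, they form a compact set. The map is injective by Lemma 3(a,b).

For surjectivity, let $\rho$ be admissible, with support projection $e$. Since $e^{\otimes\Lambda}$ commutes with $\mathcal A_\Lambda$, compression by $e$ at every site defines a unital $*$-homomorphism
$$\kappa:\mathcal A\to\bigotimes_{\mathbb Z}eM_de .$$
Its range is fixed by the product action of the compact group generated by the unitaries $\tilde\xi_t=\rho^{-it}$ of $e\mathbb C^d$. Apply Theorem A to this group and the interaction $\kappa\circ\Phi$. We obtain a mixing KMS state $\tilde\omega$ of the new system that is weak Gibbs for $\phi_{\tilde\xi}$.

The map $\kappa$ intertwines the shifts and the dynamics. By (4) and (5), it also satisfies $(\tilde\omega\circ\kappa)^P=\tilde\omega^{\kappa(P)}\circ\kappa$. So $\tilde\omega\circ\kappa$ is a mixing, hence extremal, KMS state, and it is weak Gibbs for $\phi_{\tilde\xi}\circ\kappa=\phi_\rho$.

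For continuity, let extremal traces $\phi^{(k)}$ converge to $\phi$, and let $\omega^{(k)}$ and $\omega$ be the corresponding KMS states. Any limit point $\psi$ of $(\omega^{(k)})$ is invariant. By lower semicontinuity it satisfies $S(\psi_I,\phi^G_I)\le2w$ for all $I$. Lemma 3(a,c) gives $\psi=\omega$. So $\phi\mapsto\omega$ is a continuous bijection from a compact space onto a Hausdorff space, hence a homeomorphism. ∎
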